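\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\def\ex{\mathrm{ex}}
\def\inj{\mathrm{inj}}
\def\Aut{\mathrm{Aut}}
\def\eps{\varepsilon}
\def\M{\mathcal{M}}
\def\C{\mathcal{C}}
\def\E{\mathbb{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}{Claim}

\begin{document}

\title{Supersaturation for general non-bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a graph with chromatic number $r+1\ge3$. The supersaturation problem asks for the least number of copies of $H$ in an $n$-vertex graph with $t$ more edges than the Tur\'an graph $T_{n,r}$. For $t=o(n^2)$, it was solved for cliques by Lov\'asz and Simonovits, and asymptotically for color-critical graphs by Pikhurko and Yilma and for two intersecting triangles by Kang, Makai and Pikhurko. We prove a reduction theorem for general $H$. Unless the smallest forests in the decomposition family of $H$ exist and are all matchings, adding edges to $T_{n,r}$ is optimal up to a factor $1+o(1)$ in $t$, provided that $n^{2-c}\le t=o(n^2)$. This covers every $H$ whose Tur\'an number exceeds $e(T_{n,r})$ superlinearly. We also give an asymptotic formula for the minimum in wide classes of graphs, including intersecting odd cycles and complete multipartite graphs.
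\end{abstract}

\section{Introduction}
Graphs are finite and have no loops or multiple edges. We write $|G|$ and $e(G)$ for the order and the size of a graph $G$, and $G[X]$ for the subgraph induced by a vertex set $X$. The number of homomorphisms from $F$ to $G$ is $\hom(F,G)$. The injective ones are called {\it embeddings}, and their number is $\inj(F,G)$. Thus $G$ has $\inj(F,G)/|\Aut(F)|$ copies of $F$. A graph $F$ is {\it Sidorenko} if $\hom(F,G)\ge (2e(G)/|G|^2)^{e(F)}|G|^{|F|}$ for every $G$. Asymptotic notation refers to $n\to\infty$, and $f\ll g$ means $f=o(g)$.

Throughout, $H$ is a fixed graph with $v$ vertices and chromatic number $r+1\ge3$. Let $\ex(n,H)$ be the Tur\'an number of $H$ and let $T_{n,r}$ be the balanced complete $r$-partite graph of order $n$. Denote by $h_H(n,t)$ the least number of copies of $H$ in an $n$-vertex graph with $e(T_{n,r})+t$ edges. Denote by $a_H(n,t)$ the same minimum over graphs obtained by adding $t$ edges to $T_{n,r}$. Clearly $h_H(n,t)\le a_H(n,t)$.

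For odd $q$, let $C_{k,q}$ be formed by $k$ cycles of length $q$ that share one vertex and are otherwise disjoint. Erd\H{o}s, F\"uredi, Gould and Gunderson~\cite{EFGG} found $\ex(n,C_{k,3})$ for large $n$. Hou, Qiu and Liu~\cite{HQL} showed that $\ex(n,C_{k,q})=e(T_{n,2})+(k-1)^2$ for $q\ge5$ and large $n$. Such theorems say when the first copy appears. Much less is known about how many copies further edges force.

Erd\H{o}s and Simonovits~\cite{ES} gave general lower bounds. In the range $t\ll n^2$, Lov\'asz and Simonovits~\cite{LS} solved the problem for cliques. Building on work of Mubayi~\cite{Mub}, Pikhurko and Yilma~\cite{PY} solved it asymptotically for color-critical graphs, that is, graphs with an edge whose deletion lowers the chromatic number. Kang, Makai and Pikhurko settled a first non-critical case.

\begin{thm}[\cite{KMP}]\label{THM:bowtie}
Let $H=C_{2,3}$ and $n\ll t\ll n^2$. Then, for large $n$,
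$$h_H(n,t)=a_H(n,t)=\left(\tfrac98+o(1)\right)t^2n.$$
\end{thm}

They also treated $t=O(n)$. Ma and Yuan~\cite{MY} considered a further class of graphs, including the Petersen graph, with at most $\eps n$ edges above the Tur\'an number. They showed as well that adding edges to an extremal graph need not be exactly optimal.

Our aim is a theorem for general $H$. A {\it coloring} is any map $f:V(H)\to\{1,\dots,r\}$. Let $H_f$ be the spanning subgraph of $H$ formed by the monochromatic edges, and let $e_i(f)$ count those of color $i$. Let $\M$ be the family of graphs obtained by deleting the isolated vertices from $H_f$, where $e_2(f)=\dots=e_r(f)=0$. Its minimal members form the {\it decomposition family} of Simonovits~\cite{Sim68,Sim83}, and $\ex(n,H)=e(T_{n,r})+O(n)$ if and only if $\M$ contains a forest.

We call $H$ {\it exceptional} if $\M$ contains a forest and every forest in $\M$ with the fewest edges is a matching. Color-critical graphs are exceptional. A graph for which $\ex(n,H)-e(T_{n,r})$ is superlinear is never exceptional. The following is our main result.

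\begin{thm}\label{THM:main}
Let $n\ll t\ll n^2$.
\begin{itemize}
\item[(i)] There is $c=c(H)>0$ such that $a_H(n,\lfloor ct\rfloor)\le h_H(n,t)$ for large $n$.
\item[(ii)] If $H$ is not exceptional and $t\ge n^{2-1/(2v^2)}$, then for every fixed $\eps\in(0,1)$ and large $n$,
$$a_H(n,\lfloor(1-\eps)t\rfloor)\le h_H(n,t)\le a_H(n,t).$$
\end{itemize}
\end{thm}

Part (ii) is an asymptotic counting analogue of the product conjecture of Simonovits~\cite{Sim83}, which concerns $H$-free graphs. It needs no information about the best graphs to place inside the classes. In particular it does not rely on Sidorenko's conjecture, to which a counterexample has been announced~\cite{OAI}.

Part (ii) can fail for exceptional graphs, because of vertices with many neighbors in every class, of the kind studied in~\cite{PY}. For example, let $H$ consist of four triangles with a common edge. Then $a_H(n,t)\ge(1-o(1))t\binom{n/2}{4}$. Now join each of $s=(4+o(1))t/n$ new vertices to three quarters of each class of $T_{n-s,2}$. This gives at least $e(T_{n,2})+t$ edges but only $(\frac{243}{256}+o(1))t\binom{n/2}{4}$ copies of $H$.

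In many cases the minimum can be computed, often for much smaller $t$. Let $\gamma=\min\{e(F):F\in\M\}$. For a set $\C$ of colorings, define (with $0^0=1$)
$$P_\C(y)=\min\Big\{\sum_{f\in\C}\prod_{i=1}^r x_i^{e_i(f)}:\ x_1,\dots,x_r\ge0,\ x_1+\dots+x_r=y\Big\}.$$

\begin{thm}\label{THM:formula}
Let $H$ be non-exceptional and let $n\ll t\ll n^2$. Then
$$h_H(n,t)=\frac{1+o(1)}{|\Aut(H)|}\Big(\frac nr\Big)^{v}P_\C\Big(\frac{2r^2t}{n^2}\Big)$$
in each of the following cases.
\begin{itemize}
\item[(a)] $\M$ contains a forest, $\C=\{f: H_f\mbox{ is a forest}\}$, and $t\le n^{1+1/v}$.
\item[(b)] $\C=\{f:e(H_f)\le\gamma\}$, every component of every $H_f$ with $f\in\C$ is a tree or a complete bipartite graph with a class of size at most $\ell$, and $t\gg n^{2-1/\ell}$. Here $\ell\ge1$ is a fixed integer.
\item[(c)] $\C=\{f:e(H_f)\le\gamma\}$, every component of every $H_f$ with $f\in\C$ is Sidorenko, and $t\ge n^{2-1/(2v^2)}$.
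\end{itemize}
\end{thm}

\begin{cor}\label{COR}
Let $k\ge2$ and let $q\ge5$ be odd. For $n\ll t\ll n^2$,
$$h_{C_{k,q}}(n,t)=(1+o(1))\frac{n}{k!}\left(\frac{qt}{2}\Big(\frac n2\Big)^{q-3}\right)^{k}.$$
Moreover, case (b) applies to every complete $(r+1)$-partite graph other than $K_{r+1}$, with $\ell$ the size of its smallest class. In particular, $h_{K_{2,2,2}}(n,t)=(\frac32+o(1))t^4/n^2$ for $n^{3/2}\ll t\ll n^2$.
\end{cor}

We do not treat $t=O(n)$. For exceptional graphs, and outside the ranges listed above, we obtain only Theorem~\ref{THM:main}(i).

The proof starts with the stability method, as in~\cite{Mub,PY}. Two further steps give the sharp results. First, deleting $o(n)$ vertices makes the missing edges between the classes irrelevant to the count. Second, these vertices meet few of the edges inside the classes, since otherwise duplicating and splitting them would give a better graph. Vertex splitting is a known way to bound degrees in work on Sidorenko's conjecture; see~\cite{KLL}.

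Section 2 collects the lemmas, and the results above are proved in Section 3.

\section{Lemmas}

The first lemma is the standard combination of the graph removal lemma~\cite[Theorem 2.9]{KS} with the stability theorem of Erd\H{o}s~\cite{Erd} and Simonovits~\cite{Sim68}.

\begin{lem}[\cite{Erd,KS,Sim68}]\label{LEM:stab}
If $G$ has $n$ vertices, at least $e(T_{n,r})$ edges and $o(n^v)$ copies of $H$, then $V(G)$ has a partition $V_1,\dots,V_r$ with $\sum_i e(G[V_i])=o(n^2)$.
\end{lem}

The next estimates are known; for trees see Mubayi and Verstra\"ete~\cite{MV}. We include a short proof.

\begin{lem}\label{LEM:count}
Let $K$ be fixed, and let $G$ have $N$ vertices and $xN^2/2$ edges. Then $\inj(K,G)\ge(1-o(1))x^{e(K)}N^{|K|}$ in each of the following cases: $K$ is a tree and $Nx\to\infty$; $K=K_{a,b}$ and $Nx^a\to\infty$; $K$ is Sidorenko and $Nx^{e(K)}\to\infty$.
\end{lem}
\begin{proof}
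The last case holds because only $O(N^{|K|-1})$ maps are not injective.

Let $K=K_{a,b}$. By convexity, there are at least $(1-o(1))N(xN)^a$ pairs consisting of an ordered $a$-tuple of distinct vertices and a common neighbor. So the average tuple has at least $(1-o(1))Nx^a\to\infty$ common neighbors. A second use of convexity gives the bound.

Let $K$ be a tree. We may assume $p=e(K)-1\ge1$. Repeatedly delete vertices of degree less than $\sqrt{Nx}$. This leaves a graph $G'$ with $m'=(1-o(1))e(G)$ edges. Choose a random homomorphism $\phi:K\to G'$ as follows. Send a root to $z$ with probability $\deg_{G'}(z)/(2m')$, and send each other vertex to a uniformly chosen neighbor of the image of its parent. Every $\phi(u)$ has the same distribution as the image of the root. The probability of $\phi$ is $1/(2m'Y(\phi))$, where
$$Y(\phi)=\prod_{u\in V(K)}\deg_{G'}(\phi(u))^{\deg_K(u)-1}.$$
The exponents sum to $p$, so the AM--GM inequality gives $\E Y^{-1/p}\le N/(2m')$. The event $J$ that $\phi$ is injective has probability $1-o(1)$, since the minimum degree of $G'$ tends to infinity. By H\"older's inequality,
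$$\inj(K,G')=2m'\,\E(Y\mathbf 1_J)\ge\frac{2m'\Pr(J)^{p+1}}{(\E Y^{-1/p})^p}\ge(1-o(1))\,2m'\Big(\frac{2m'}N\Big)^p,$$
as required.
\end{proof}

A very unbalanced bipartite graph contains many more copies than these bounds require.

\begin{lem}\label{LEM:unbal}
Let $F$ be a graph without isolated vertices that is not a matching. Suppose that each component of $F$ is a tree or a complete bipartite graph with a class of size at most $\ell$. Let $\rho\le1$ and $n\rho^\ell\to\infty$. Let $B$ be a bipartite graph with at most $n$ vertices, $\Omega(\rho n^2)$ edges, and classes $S,U$ with $|S|=o(n)$. Then $\inj(F,B)\gg\rho^{e(F)}n^{|F|}$.
\end{lem}
\begin{proof}
Put $\omega=n/|S|\to\infty$. Partition $V(B)$ randomly into $|F|$ sets. The number of edges in each set has mean $e(B)/|F|^2$ and variance $O(ne(B))=o(e(B)^2)$. Hence we can make every set span $\Omega(\rho n^2)$ edges, and embed different components in different sets. A component $K_2$ has $\Omega(\rho n^2)$ embeddings. It therefore suffices to treat connected $F$ with at least two edges.

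Let $F$ be a tree. Repeatedly delete vertices of $S$ with degree below $e(B)/(4|S|)$ and vertices of $U$ with degree below $e(B)/(4n)$, keeping these thresholds fixed. At least half of the edges survive. The remaining degrees are $\Omega(\omega\rho n)$ in $S$ and $\Omega(\rho n)$ in $U$. First embed an edge of $F$ so that an end of degree at least two lies in $S$, and then continue greedily. This gives $\Omega(\omega\rho^{e(F)}n^{|F|})$ embeddings.

Let $F=K_{a,b}$ with $2\le a\le b$ and $a\le\ell$. There are $\Omega(n(\rho n)^a)$ pairs consisting of an $a$-tuple of distinct vertices of $S$ and a common neighbor. Since $n(\rho n)^a/|S|^a=n(\rho\omega)^a\to\infty$, convexity gives
$$\inj(F,B)=\Omega\big(|S|^a(n(\rho\omega)^a)^b\big)=\Omega\big(\omega^{a(b-1)}\rho^{ab}n^{a+b}\big),$$
which completes the proof.
\end{proof}

We also need two simple facts about $a_H$.

\begin{obs}\label{OBS}
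(1) If $t'\le t$, then $a_H(n,t')\le(t'/t)\,a_H(n,t)$.

(2) If $B$ has at most $n/r$ vertices, then $a_H(n,e(B))\le r^v\sum_{F\in\M}n^{v-|F|}\inj(F,B)$.
\end{obs}
\begin{proof}
For (1), keep a random set of $t'$ of the $t$ added edges. Every copy of $H$ uses an added edge, so it survives with probability at most $t'/t$. For (2), put $B$ in the first class of $T_{n,r}$, and group the embeddings of $H$ by the colorings that they induce.
\end{proof}

\section{Proofs of Theorems \ref{THM:main} and \ref{THM:formula}}

Let $n\ll t\ll n^2$, and let $G$ be a graph attaining $h_H(n,t)$. Fix a small $\eps>0$. Implied constants depend only on $H$ and $\eps$, and $n$ is large.

Choose a partition $V_1,\dots,V_r$ of $V(G)$ minimizing $m=\sum_i e(G[V_i])$. Call these $m$ edges {\it inner}, and call a non-adjacent pair of vertices from different classes {\it missing}. Put $\rho=m/n^2$. Since $a_H(n,t)=O(tn^{v-2})$, Lemma~\ref{LEM:stab} gives $\rho\to0$. There are $e(T_{n,r})+t-m$ edges between the classes. It follows that $m\ge t$, that at most $m$ pairs are missing, and that $|V_i|=(1+o(1))n/r$. By minimality, each vertex has at least as many neighbors in any other class as in its own.

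\begin{claim}\label{CL:B}
Let $S\subseteq V(G)$ meet at least $\eps m$ inner edges. Then there is a bipartite graph $B$ with at most $n/(4r)$ vertices, $\Theta(m)$ edges and a class of size $O(|S|)$, such that
\begin{equation}\label{EQ:control}
n^{v-|F|}\inj(F,B)=O(\inj(H,G))\quad\mbox{for all }F\in\M.
\end{equation}
\end{claim}
\begin{proof}
It is enough to find such a graph on at most $n$ vertices, because some $\lfloor n/(4r)\rfloor$ of them then span a constant fraction of its edges. Let $X$ be the set of vertices lying in at least $n/(4rv)$ missing pairs. Then $|X|\le8rv\rho n$.

Case 1. At least $\eps m/2$ inner edges meet $S$ and avoid $X$. Some class, say $V_1$, contains at least $\eps m/(2r)$ of them. A random choice gives $S'\subseteq S$ such that at least half of these edges have exactly one end in $S'$. Let $B$ consist of those edges.

Let $F\in\M$ come from the coloring $f$, and take an embedding of $F$ in $B$. Place the other vertices $u$ of $H$ one at a time in $V_{f(u)}\setminus X$, each adjacent to all the vertices already placed in other classes. At each step there are at least $|V_{f(u)}|-|X|-n/(4r)-v\ge n/(2r)$ choices. Each outcome is an embedding of $H$, so (\ref{EQ:control}) holds.

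Case 2. At least $\eps m/2$ inner edges meet $X$. Put $\beta=\eps/(32rv)$, and let $Y$ be the set of vertices of $X$ incident with at least $\beta n$ inner edges. The set $X\setminus Y$ meets at most $\eps m/4$ inner edges. Hence $|Y|\ge\eps\rho n/4$, and so $|Y|=\Theta(\rho n)\to\infty$. Also $|Y|=O(|S|)$, since $|S|\ge\eps m/n$. Let $B=K_{|Y|,n-|Y|}$.

Let $I$ be a smallest independent set of $H$ with $\chi(H-I)\le r$, and put $s=|I|$. In an embedding of $F\in\M$ in $B$, the vertices sent to the small class are independent in $H$ and meet every edge of $F$. So there are at least $s$ of them, and $\inj(F,B)=O(\rho^sn^{|F|})$.

It remains to show that $\inj(H,G)=\Omega(\rho^sn^v)$. Fix a proper $r$-coloring of $H-I$. Let $\Psi$ be the set of the $\Theta(n^{v-s})$ maps that send the vertices of color $i$ into $V_i$ for all $i$. Each $y\in Y$ has at least $\beta n$ neighbors in every class. Thus the image of a map in $\Psi$ has, on average, at least $\beta^v|Y|$ common neighbors in $Y$. By convexity, there are $\Omega(|\Psi||Y|^s)$ ways to choose a map in $\Psi$ together with $s$ distinct common neighbors in $Y$. Only $o(|\Psi|)$ maps are non-injective or have a missing pair in their image, and they account for $o(|\Psi||Y|^s)$ of these choices. All other choices give embeddings of $H$.
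\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}(i)]
Apply Claim~\ref{CL:B} with $S=V(G)$ and, say, $\eps=1/10$. By Observation~\ref{OBS}(2), $a_H(n,e(B))=O(h_H(n,t))$, where $e(B)=\Omega(t)$. Observation~\ref{OBS}(1) now gives the result.
\end{proof}

The next claim shows that, after $o(n)$ vertices are deleted, the components of $H_f$ can be embedded almost independently. For a component $K$ of $H_f$, possibly a single vertex, let $f(K)$ be its color.

\begin{claim}\label{CL:clean}
There is a set $Z$ of $o(n)$ vertices such that the graphs $G_i=G[V_i\setminus Z]$ satisfy
\begin{equation}\label{EQ:product}
(1-\eps)\sum_f\prod_{K}\inj(K,G_{f(K)})\le\inj(H,G)+r^v\rho^{v^2+1}n^v,
\end{equation}
where $f$ ranges over all colorings and $K$ over the components of $H_f$.
\end{claim}
\begin{proof}
Initially let $Z$ consist of the vertices lying in more than $\sqrt m$ missing pairs, so that $|Z|\le2\sqrt m$. Consider the pairs $(K,i)$, where $K$ is a connected subgraph of $H$ and $1\le i\le r$. Call $(K,i)$ {\it rare} if $\inj(K,G_i)\le\rho^{v^2+1}n^{|K|}$ for the current $Z$.

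Suppose that $(K,i)$ is not rare and that some set of at most $v(\sqrt m+1)$ vertices meets more than an $\eps/v^2$ fraction of the embeddings of $K$ in $G_i$. Then add this set to $Z$, and repeat as long as possible. Such a step multiplies $\inj(K,G_i)$ by at most $1-\eps/v^2$, and no count ever increases. So each pair is used $O(\log(1/\rho))$ times. At the end, $|Z|=O(n\sqrt\rho\log(1/\rho))=o(n)$.

If some $(K,f(K))$ is rare, then the product belonging to $f$ is at most $\rho^{v^2+1}n^v$. Otherwise choose, independently and uniformly, an embedding of each component $K$ of $H_f$ in $G_{f(K)}$. The image of one component, together with all vertices forming a missing pair with it, has at most $v(\sqrt m+1)$ vertices. Any other given component meets this set with probability at most $\eps/v^2$. Hence, with probability at least $1-\eps$, the images are disjoint and span no missing pair. They then form an embedding of $H$, because every edge of $H$ between two components joins different colors. Different colorings give different embeddings, and (\ref{EQ:product}) follows.
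\end{proof}

When $t\ge n^{2-1/(2v^2)}$, we also have
\begin{equation}\label{EQ:many}
\inj(H,G)=\Omega(\rho^{v^2}n^v)=\Omega(n^{v-1/2}).
\end{equation}
Indeed, merging two classes of a proper $(r+1)$-coloring of $H$ gives a bipartite $F\in\M$. It is a spanning subgraph of some $K_{a,b}$. Take $B$ from Claim~\ref{CL:B} with $S=V(G)$, and add isolated vertices until it has order $n$. By Lemma~\ref{LEM:count}, $\inj(F,B)\ge\inj(K_{a,b},B)=\Omega(\rho^{ab}n^{|F|})$. Now (\ref{EQ:control}) gives (\ref{EQ:many}).

\begin{claim}\label{CL:split}
If $H$ is not exceptional and $t\ge n^{2-1/(2v^2)}$, then $Z$ meets fewer than $\eps m$ inner edges.
\end{claim}
\begin{proof}
Suppose that this fails for infinitely many $n$, and consider only these $n$. Claim~\ref{CL:B} gives a graph $B$ with classes $S$ and $U$, where $\omega=n/|S|\to\infty$. There are $O(n^{|F|-1})$ non-injective maps from $F$ to $B$. So (\ref{EQ:control}) and (\ref{EQ:many}) give
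\begin{equation}\label{EQ:hom}
n^{v-|F|}\hom(F,B)=O(\inj(H,G))\quad\mbox{for all }F\in\M.
\end{equation}
We turn $B$ into a graph with at least $m$ edges that creates far fewer copies of $H$.

First replace each vertex of $S$ by the same bounded number of twins, so that the new graph $B_1$ satisfies $m\le e(B_1)=O(m)$. Let $S_1$ be the set of twins. Then $\hom(F,B_1)=O(\hom(F,B))$. Write $d(x)$ for degrees in $B_1$, put $D=16r\,e(B_1)/n=O(\rho n)$, and define
$$k_x=\begin{cases}\lfloor d(x)/D\rfloor+1&\mbox{if }x\in U,\\ \lfloor d(x)/D\rfloor+\lceil\sqrt\omega\,\rceil&\mbox{if }x\in S_1.\end{cases}$$
Split every vertex $x$ into $k_x$ new vertices. For each edge $xy$ of $B_1$, join one uniformly chosen piece of $x$ to one uniformly chosen piece of $y$, all choices being independent. The resulting graph $B_2$ has $e(B_1)$ edges. Its order is
$$\sum_x k_x\le\frac n{8r}+\frac n{4r}+O\Big(\frac n{\sqrt\omega}\Big)\le\frac nr.$$

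An embedding of $F\in\M$ in $B_2$ projects to a homomorphism $\phi:F\to B_1$ that is injective on edges. For such a $\phi$ there are $\prod_uk_{\phi(u)}$ ways to choose the pieces. Each choice has all the required edges with probability $\prod_uk_{\phi(u)}^{-\deg_F(u)}$. Therefore
\begin{equation}\label{EQ:split}
\E\,\inj(F,B_2)\le\sum_{\phi:F\to B_1}\ \prod_{u\in V(F)}k_{\phi(u)}^{\,1-\deg_F(u)},
\end{equation}
where the sum is over all homomorphisms.

If some component of $F$ is not a star, then $F$ has an edge whose ends both have degree at least two. One of them is mapped into $S_1$. So the right side of (\ref{EQ:split}) is at most $\hom(F,B_1)/\sqrt\omega$. By (\ref{EQ:hom}),
\begin{equation}\label{EQ:small}
n^{v-|F|}\,\E\,\inj(F,B_2)=o(\inj(H,G)).
\end{equation}

If every component of $F$ is a star, then the right side of (\ref{EQ:split}) factors over the components. Since $k_x\ge d(x)/D$, a star with $j$ edges contributes
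$$\sum_xd(x)^jk_x^{1-j}\le2e(B_1)D^{j-1}=O(\rho^jn^{j+1}).$$
Thus $\E\,\inj(F,B_2)=O(\rho^{e(F)}n^{|F|})$. As $H$ is not exceptional, $\M$ contains a forest $F_0$ that is not a matching and has $e(F_0)\le e(F)$. Lemma~\ref{LEM:unbal} and (\ref{EQ:control}) give $\inj(H,G)\gg\rho^{e(F_0)}n^v\ge\rho^{e(F)}n^v$. So (\ref{EQ:small}) holds in this case too.

Summing (\ref{EQ:small}) over $\M$ and using Observation~\ref{OBS}, we obtain $a_H(n,t)\le a_H(n,e(B_1))=o(h_H(n,t))$. This contradicts $0<h_H(n,t)\le a_H(n,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}(ii)]
By Claim~\ref{CL:split}, the graphs $G_i$ have at least $(1-\eps)m$ edges in total. Each has $(1+o(1))n/r$ vertices. By deleting $o(n)$ random vertices, we can make each fit into a class of $T_{n,r}$ while losing only $o(m)$ edges. Place these graphs in the classes. We have then added at least $(1-2\eps)t$ edges to $T_{n,r}$. The number of embeddings of $H$ in the new graph is at most
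$$(1+o(1))\sum_f\prod_K\inj(K,G_{f(K)})\le(1+3\eps)\,\inj(H,G),$$
by (\ref{EQ:product}) and (\ref{EQ:many}). Observation~\ref{OBS}(1) gives $a_H(n,\lfloor(1-5\eps)t\rfloor)\le h_H(n,t)$. Since $\eps$ can be arbitrarily small, the theorem follows.
\end{proof}

We now assume the hypotheses of Theorem~\ref{THM:formula}. Write $P=P_\C$ and $y=2r^2t/n^2$. In case (a) let $g$ be the least size of a forest in $\M$, and in cases (b) and (c) let $g=\gamma$. Since $H$ is not exceptional, some coloring in $\C$ gives a graph $F_0\in\M$ that has $g$ edges and is not a matching. For $z,\lambda\in[0,1]$ we have
\begin{equation}\label{EQ:P}
(z/r)^g\le P(z)\le r^vz^g\qquad\mbox{and}\qquad\lambda^{v^2}P(z)\le P(\lambda z)\le P(z).
\end{equation}
The first inequality holds because some $x_i$ is at least $z/r$ and $\C$ is closed under permuting the colors. The second follows by taking $x_1=z$. The other two follow by scaling.

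\begin{claim}\label{CL:upper}
$\inj(H,G)\le(1+o(1))(n/r)^vP(y)$.
\end{claim}
\begin{proof}
Let $(x_1,\dots,x_r)$ attain $P(y)$, and fix $\eta>0$. Add each pair in the $i$th class of $T_{n,r}$ independently with probability $(1+\eta)x_i$. With probability $1-o(1)$, at least $(1+\eta/2)t$ edges are added. The expected number of embeddings of $H$ that induce a coloring in $\C$ is at most $((1+\eta)^{v^2}+o(1))(n/r)^vP(y)$.

In cases (b) and (c), the other colorings contribute $O(y^{g+1}n^v)=o(n^vP(y))$ to the expectation. In case (a), the expected number of cycles of length at most $v$ inside the classes is $O((t/n)^v)=O(n)=o(t)$. Deleting an edge from each of them destroys every embedding that induces a coloring outside $\C$.

By Markov's inequality, in every case there is a graph with at least $e(T_{n,r})+t$ edges and at most $((1+\eta)^{v^2+1}+o(1))(n/r)^vP(y)$ embeddings of $H$. Let $\eta\to0$.
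\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:formula}]
We first show that $Z$ meets fewer than $\eps m$ inner edges. In case (c) this is Claim~\ref{CL:split}. If it fails in case (a) or (b), apply Claim~\ref{CL:B} to $Z$ and Lemma~\ref{LEM:unbal} to $F_0$, taking $\ell=1$ in case (a). This gives $\inj(H,G)\gg\rho^gn^v$, contrary to Claim~\ref{CL:upper} and (\ref{EQ:P}).

Put $z=2r^2\rho$, so that $y\le z=o(1)$. The densities $x_i=2e(G_i)/|G_i|^2$ have sum at least $(1-2\eps)z$. Replace by zero every $x_i$ smaller than $\eps z$. The sum is still at least $(1-(r+2)\eps)z$. Lemma~\ref{LEM:count} applies in each $G_i$ with $x_i>0$. Hence, for every $f\in\C$,
$$\prod_K\inj(K,G_{f(K)})\ge(1-o(1))\Big(\frac nr\Big)^v\prod_{i=1}^rx_i^{e_i(f)}.$$
By (\ref{EQ:P}), the last term of (\ref{EQ:product}) is $o(n^vP(z))$. So (\ref{EQ:product}) and (\ref{EQ:P}) give
$$\inj(H,G)\ge\Big((1-\eps)(1-(r+2)\eps)^{v^2}-o(1)\Big)\Big(\frac nr\Big)^vP(z).$$
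Since $P(z)\ge P(y)$ and $\eps$ is arbitrary, this matches Claim~\ref{CL:upper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
Every coloring of $C_{k,q}$ has a monochromatic edge in each cycle, and $K_{1,k}\in\M$. So $\gamma=k$ and $C_{k,q}$ is not exceptional. If $e(H_f)=k$, then each cycle has exactly one monochromatic edge, and $H_f$ is a forest. Thus case (b) applies with $\ell=1$. Of the $q$ positions for this edge in a cycle, $(q+1)/2$ give it the color of the common vertex. The polynomial to be minimized is therefore
$$\Big(\frac{q+1}2x_1+\frac{q-1}2x_2\Big)^k+\Big(\frac{q-1}2x_1+\frac{q+1}2x_2\Big)^k.$$
By convexity, $P(y)=2(qy/2)^k$. Substituting $y=8t/n^2$, $v=k(q-1)+1$ and $|\Aut(C_{k,q})|=2^kk!$ gives the formula.

Next let $H$ be complete $(r+1)$-partite, with its two smallest classes of sizes $\ell\le b$, where $b\ge2$. If $e_2(f)=\dots=e_r(f)=0$, then at least two whole classes have color $1$. So every member of $\M$ contains $K_{\ell,b}$, which itself lies in $\M$. Hence $H$ is not exceptional and $\gamma=\ell b$.

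In any coloring, each copy of $K_{r+1}$ in $H$ has a monochromatic edge. Each edge lies in at most a $1/(\ell b)$ fraction of these copies. If $e(H_f)\le\gamma$, it follows that every such copy has exactly one monochromatic edge, and that this edge joins classes of sizes $\ell$ and $b$. So each color induces an independent set or a complete bipartite graph with a class of size at most $\ell$, and case (b) applies.

For $K_{2,2,2}$, the colorings in $\C$ are those in which each color fills a whole class. The polynomial is $3x_1^4+12x_1^2x_2^2+3x_2^4$. With $x_{1,2}=(1\pm u)y/2$ it equals $(9+6u^2+9u^4)y^4/8$, so $P(y)=9y^4/8$. As $|\Aut(K_{2,2,2})|=48$, the last formula follows.
\end{proof}

\end{document}
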